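\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{num}[thm]{}
\makeatletter\let\c@equation\c@thm\makeatother
\renewcommand{\theequation}{\thethm}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\bf Isometric approximation property of balls in $L_p$ spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the Hyers-Ulam stability theorem holds locally in all real $L_p$ spaces with $1\le p<\infty$, $p\ne2$. If a map between the unit balls of two such spaces changes distances by at most a small number $\eps$ and has $\eps$-dense range, then it lies within $c\eps$ of a surjective isometry, where $c$ depends only on $p$. In particular, the ball of $l_p^n$ has the isometric approximation property with a constant independent of $n$ if and only if $p\ne2$.
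\end{abstract}

\section{Introduction}

\begin{num}\textit{Global and local stability.}
Let $A$ be a subset of a real Banach space $E$, and let $F$ be another such space. An \textit{$\eps$-nearisometry} is a map $f\colon A\to F$, possibly discontinuous, such that
\[
\big|\,\|fx-fy\|-\|x-y\|\,\big|\le\eps\qquad(x,y\in A).
\]
Its distance from a map $T$ is $d(T,f)=\sup_{x\in A}\|Tx-fx\|$. If $A=E$, $fE=F$ and $f(0)=0$, then $d(T,f)\le2\eps$ for a surjective linear isometry $T$. This theorem goes back to D.H. Hyers and S.M. Ulam \cite{HU} for Hilbert spaces. The general case is due to J. Gevirtz \cite{Ge} and the constant 2 to M. Omladi\v c and P. \v Semrl \cite{OS}. The isometry is found at infinity, as the limit of $f(tx)/t$.

What remains when $f$ is given only on a part of the space? A subset $A$ of a finite-dimensional space $E$ is said to have the \textit{$c$-isometric approximation property} ($c$-IAP) if, for all $\eps\ge0$, every $\eps$-nearisometry $A\to E$ lies within $c\eps$ of an affine isometry of $E$. J. V\"ais\"al\"a \cite{V2} characterized the unbounded euclidean sets with this property, with estimates free of the dimension, and he pointed out that his method is tied to the inner product.

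Bounded euclidean sets were treated in \cite{Jo}, \cite{ATV} and \cite{V1}. There the constants depend on the dimension $n$, and E. Matou\v skov\'a \cite{Mat} showed that this cannot be avoided even for the ball. N.J. Kalton \cite{Ka} found that the exact order of the error for $(1+\eps)$-bilipschitz maps of the euclidean ball is $\eps\log n$. Thus the Hyers-Ulam theorem has no local form in Hilbert space.

We show that among the real $L_p$ spaces, $1\le p<\infty$, Hilbert space is the only exception. For $p\ne2$ the Hyers-Ulam theorem holds on the unit ball, for arbitrary measure spaces, with a bound $c(p)\eps$. The precise statement is \ref{main}.
\end{num}

\begin{num}\textit{Earlier results.}
The closest result known to us is due to I.A. Vestfrid \cite{Ve}: the ball of $l_1^n$ has the $Cn$-IAP with an absolute constant $C$. Our theorem removes the factor $n$. Almost isometric maps of the balls of $C(K)$ and $l_1$ were studied by G.-M. L\"ovblom \cite{L1}, \cite{L2}. For \textit{linear} maps, D.E. Alspach \cite{Al} proved that an embedding of one $L_p$ space into another with distortion close to 1 is close to an isometric embedding. The nonlinear problem cannot be reduced to the linear one by a general argument, because a nearisometry of a ball onto itself may be far from all affine maps; see \ref{spiral}. We know of no earlier example of an infinite-dimensional reflexive space where the local theorem was shown to hold.
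\end{num}

\begin{num}\textit{Summary of the paper.}
The main theorem is stated in Section 2, and its two easy implications are proved in Section 3. Section 4 contains the principal new step, a lifting theorem for isometries between ultraproducts of $L_p$ spaces. It gives an approximation with an error tending to zero with $\eps$. In Section 5 this error is reduced to $c\eps$. In Section 6 we pass from balls to other sets, bounded and unbounded. Section 7 gives a version of F. John's rigidity theorem for arbitrary domains in $L_p$.
\end{num}

\section{Formulation of the main result}

\begin{num}\textit{Notation.}
We fix $1\le p<\infty$. An \textit{$L_p$ space} is the real space $L_p(\nu)$ of an arbitrary measure $\nu$. The norm of $x$ is $\|x\|$, while $|x|$ is its pointwise absolute value, and we put
\[
m(x)=\|x\|^p .
\]
Closed balls are denoted by $\bar B(x,r)$, the closed unit ball of $E$ by $B_E$, and the identity map by $I$. We write $\la\xi,x\ra=\int\xi x$ and
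\[
Jx=|x|^{p-1}\operatorname{sgn}x,\qquad x^*=Jx/\|x\|^{p-1}\quad(x\ne0).
\]
For $p=1$ this means $Jx=\operatorname{sgn}x$, with $\operatorname{sgn}0=0$. The functional $x^*$ has norm one, and $\la x^*,x\ra=\|x\|$.
\end{num}

\begin{num}\textit{Definition.}
An $\eps$-nearisometry $f\colon B_E\to F$ is a \textit{full $\eps$-nearisometry} if $f(0)=0$ and if for each $y\in B_F$ there is $x\in B_E$ with $\|fx-y\|\le\eps$. This is the local substitute for surjectivity.
\end{num}

\begin{mainthm}\label{main}
For $1\le p<\infty$, the following statements are equivalent.

$(1)$ There is $c$ such that the unit ball of $l_p^n$ has the $c$-{\rm IAP} for all $n$.

$(2)$ $p\ne2$.

$(3)$ There are $c>0$ and $\eps_0>0$, depending only on $p$, with the following property. If $E$ and $F$ are $L_p$ spaces and $f\colon B_E\to F$ is a full $\eps$-nearisometry with $0\le\eps\le\eps_0$, then there is a surjective linear isometry $T\colon E\to F$ with $d(T,f)\le c\eps$.
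\end{mainthm}

The implication $(1)\Rightarrow(2)$ is Matou\v skov\'a's theorem. The substance of the paper is $(2)\Rightarrow(3)$.

\begin{num}\textit{Remarks.}
1. In (3) the spaces $E$ and $F$ are not assumed to be isometric. This is a part of the conclusion.

2. No surjectivity is assumed in (1).

3. The number $\eps_0$ comes from a compactness argument, and we do not obtain a numerical value for $c$.
\end{num}

\begin{num}\label{sharp}\textit{Sharpness.}
The bound cannot be better than linear in $\eps$, as one sees by moving a single point. The theorem is false for complex $L_p$ spaces, regarded as real spaces, for every $p$; see \ref{spiral}.

The constant $c$ in (1) grows at least like $1/|p-2|$ as $p\to2$. Indeed, the rotation of $l_p^2$ through $\pi/4$ is $2^{|1/2-1/p|}$-bilipschitz, and it sends $e_1$ to a point at distance at least $1/\sqrt2$ from $\pm e_1,\pm e_2$. For $p\ne2$ these four points are the only images of $e_1$ under linear isometries. Translations do not help, since an odd map is at least as close to the linear part of an affine map as to the affine map itself.
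\end{num}

\begin{num}\textit{Uniqueness.}
If $c\eps<1/4$, the isometry $T$ in (3) is unique. This follows from \ref{discrete} below.
\end{num}

\section{Proof for $(3)\Rightarrow(1)\Rightarrow(2)$}

The first lemma is a standard application of Borsuk's theorem.

\begin{lem}\label{onto}
Suppose that $\dim E<\infty$ and that $f\colon B_E\to E$ is an $\eps$-nearisometry with $f(0)=0$ and $\eps<1/5$. Then $f$ is a full $9\eps$-nearisometry.
\end{lem}

\begin{proof}
If $\eps=0$, put $f_1=f$. Otherwise cover $B_E$ by finitely many open balls of radius $\eps$ with centers $a_i\in B_E$, take a subordinate partition of unity $(\varphi_i)$, and put $f_1=\sum\varphi_if(a_i)$. Then $f_1$ is continuous, $d(f_1,f)\le2\eps$, and $f_1$ is a $5\eps$-nearisometry.

For $\|x\|=1$ and $0\le s\le1$ we have $\|f_1x-f_1(-sx)\|\ge1-5\eps>0$. On the unit sphere, $f_1-f_1(0)$ is therefore homotopic in $E\setminus\{0\}$ to an odd map, and its degree is odd. Hence the compact set $f_1B_E$ contains $\bar B(f_1(0),1-5\eps)$. Given $y\in B_E$, choose $x$ with $f_1x=f_1(0)+(1-5\eps)y$. Then $\|fx-y\|\le2\eps+2\eps+5\eps$.
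\end{proof}

\begin{cor}
In {\rm\ref{main}}, $(3)$ implies $(1)$.
\end{cor}

\begin{proof}
We may assume that $f(0)=0$ and $\eps_0\le1$. If $9\eps\le\eps_0$, then \ref{onto} and (3) give $d(T,f)\le9c\eps$. Otherwise $d(I,f)\le2+\eps\le(1+18/\eps_0)\eps$.
\end{proof}

\begin{num}\label{spiral}\textit{An auxiliary map.}
For completeness we recall the spiral example; compare \cite{Mat} and \cite{Ka}. Let $n\ge2$ and $t=\pi p/\log n$. The map $z\mapsto z|z|^{it}$ of the complex plane is $(1+t)$-bilipschitz. Applied to each coordinate, it gives an odd $2t$-nearisometry $f$ of the unit ball of the complex space $l_p^n(\mathbb C)$ onto itself. We have $fe_k=e_k$ for the basis vectors, and $fu=-u$ for $u=n^{-1/p}\sum\sigma_ke_k$, $\sigma_k=\pm1$.

We claim that $d=d(T,f)\ge1$ for each real affine map $T$. As $f$ is odd, we may assume that $T$ is linear. Then $\operatorname{Re}\,(Te_k)_k\ge1-d$. The functional $x\mapsto n^{1/p-1}\sum\sigma_k\operatorname{Re}x_k$ has norm one and the value $-1$ at $fu$, so its value at $Tu$ is at most $d-1$. Averaging over the signs gives
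\[
1-d\le\frac1n\sum_k\operatorname{Re}\,(Te_k)_k\le d-1,
\]
which proves the claim.

For $p=2$ it follows that the ball of $l_2^{2n}$ does not have the $c$-IAP for $c<(\log n)/(4\pi)$. Hence (1) implies (2).
\end{num}

\section{Isometries of ultraproducts}

\begin{num}\textit{Outline of the proof.}
From now on $p\ne2$, and $E,F,E_j,F_j$ are $L_p$ spaces. A sequence of full $\eps_j$-nearisometries with $\eps_j\to0$ defines a linear isometry $T$ between ultraproducts. We must show that $T$ is also defined by a sequence of linear isometries. We first prove the corresponding statement for band projections (\ref{bands}). It yields exact isomorphisms between the measure algebras of $E_j$ and $F_j$, from which the isometries are built (\ref{lift}).

The link between stability and liftings is familiar in the theory of quotient Boolean algebras; see I. Farah \cite{Fa}. Here no single measure is given in advance, and all densities must be controlled at once.
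\end{num}

\begin{num}\label{lattice}\textit{Band projections.}
We collect some standard facts; see \cite{MN}. Two vectors $x,y\in E$ are \textit{disjoint} if $|x|\wedge|y|=0$, and $y$ is a \textit{component} of $x$ if $y$ and $x-y$ are disjoint. By J. Lamperti \cite{La}, $x$ and $y$ are disjoint if and only if $m(x+y)+m(x-y)=2m(x)+2m(y)$. Hence linear isometries between $L_p$ spaces preserve disjointness.

A \textit{band projection} is a linear projection $P$ of $E$ such that each vector of the range is disjoint from each vector of the kernel. Equivalently, $P^2=P$ and $0\le P\le I$. The range is then exactly the set of vectors disjoint from the kernel, and vice versa. Moreover, $P|x|=|Px|$. The band projections commute and form a Boolean algebra $\mathcal P(E)$, and
\begin{equation}\label{gap}
\|P-P'\|=1\quad\text{for distinct }P,P'\in\mathcal P(E).
\end{equation}
Multiplication by a characteristic function is a band projection, and for a finite measure there are no others. Let $P_u$ be multiplication by the characteristic function of $\{u\ne0\}$. If $(u_\alpha)$ is a disjoint family of nonzero vectors, then $\sum P_{u_\alpha}$ converges pointwise to a band projection, which is $I$ if the family is maximal.

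If $T\colon E\to F$ is a surjective linear isometry and $P\in\mathcal P(E)$, then $TPT^{-1}\in\mathcal P(F)$, because $T$ preserves disjointness.
\end{num}

The next three lemmas are essentially well known. The first is the place where real scalars are needed.

\begin{lem}\label{signs}
If a linear isometry $S\colon E\to E$ commutes with all band projections, then $Q=(I+S)/2$ is a band projection.
\end{lem}

\begin{proof}
Let $x\in E$. Since $\|PSx\|=\|Px\|$ for all $P\in\mathcal P(E)$, we have $|Sx|=|x|$. Hence $Qx=Px$, where $P$ is multiplication by the characteristic function of $\{Sx=x\}$. Thus $0\le Q\le I$, and $Q^2x=QPx=PQx=Qx$.
\end{proof}

\begin{lem}\label{discrete}
If $T,T'\colon E\to F$ are surjective linear isometries with $\|T-T'\|<1/2$, then $T=T'$.
\end{lem}

\begin{proof}
Put $S=T^{-1}T'$. For $P\in\mathcal P(E)$ we have
\[
\|SPS^{-1}-P\|=\|SP-PS\|\le2\|S-I\|<1,
\]
so $SP=PS$ by (\ref{gap}). By \ref{signs}, $S=2Q-I$ with $Q\in\mathcal P(E)$. As $\|Q-I\|<1$, we get $Q=I$.
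\end{proof}

\begin{lem}\label{implement}
For each Boolean isomorphism $\Phi\colon\mathcal P(E)\to\mathcal P(F)$ there is a surjective linear isometry $U\colon E\to F$ such that $UPU^{-1}=\Phi P$ for all $P$.
\end{lem}

\begin{proof}
The projections $P_u$ are exactly those below which every disjoint family of nonzero band projections is countable. Hence $\Phi$ maps each $P_u$ to some $P_v$. A maximal disjoint family $(u_\alpha)$ in $E$ thus gives a maximal disjoint family $(v_\alpha)$ in $F$, and $E$ and $F$ are the $l_p$ sums of the spaces $P_{u_\alpha}E$ and $P_{v_\alpha}F$. It suffices to treat one pair of summands.

After a change of density we may therefore assume that $E=L_p(\nu)$ and $F=L_p(\nu')$ with finite measures. Now $\Phi$ is an isomorphism between the algebras of measurable sets modulo null sets. It preserves suprema, so $\nu\circ\Phi^{-1}$ is a measure equivalent to $\nu'$. Let $w$ be its density. The formula $U\chi_M=w^{1/p}\chi_{\Phi M}$ defines the required isometry.
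\end{proof}

\begin{num}\label{ultra}\textit{Ultraproducts.}
Fix a free ultrafilter on the positive integers. Limits in $j$ are taken along it, and a statement holds for \textit{almost all} $j$ if it holds on a member of the ultrafilter. Terms of sequences need only be defined for almost all $j$. A statement that does not hold for almost all $j$ fails for almost all $j$, and we can then choose a sequence of counterexamples.

The ultraproduct $\hat E$ of the spaces $E_j$ consists of the classes $[x_j]$ of bounded sequences $x_j\in E_j$, with $\|[x_j]\|=\lim\|x_j\|$. With the termwise lattice operations, $\hat E$ is again an $L_p$ space; see \cite{He}. The space $\hat F$ is formed in the same way.

Let $g_j\colon E_j\to F_j$ be positively homogeneous maps, uniformly bounded on the unit balls. They need be neither additive nor continuous. We say that a map $T\colon\hat E\to\hat F$ is \textit{induced} by them, and write $T=[g_j]$, if $T[x_j]=[g_jx_j]$ for every bounded sequence $(x_j)$. Compositions and linear combinations of induced maps are induced. If $[g_j]=[g_j']$, then
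\begin{equation}\label{uniform}
\lim_j\,\sup\{\|g_jx-g_j'x\|:\|x\|\le1\}=0,
\end{equation}
as is seen by choosing points where the suprema are almost attained.

If $P_j\in\mathcal P(E_j)$, then $[P_j]\in\mathcal P(\hat E)$. By (\ref{gap}), $[P_j]=[P_j']$ if and only if $P_j=P_j'$ for almost all $j$. In general $\hat E$ has many other band projections, but these suffice to separate two vectors:
\end{num}

\begin{lem}\label{separate}
If $y,z\in\hat E$ are disjoint, there are $P_j\in\mathcal P(E_j)$ with $[P_j]y=y$ and $[P_j]z=0$. Consequently, each component of $[x_j]$ has the form $[y_j]$, where $y_j$ is a component of $x_j$.
\end{lem}

\begin{proof}
Write $y=[y_j]$, $z=[z_j]$, and let $P_j$ be multiplication by the characteristic function of $\{|y_j|>|z_j|\}$. Both $|y_j-P_jy_j|$ and $|P_jz_j|$ are at most $|y_j|\wedge|z_j|$, whose norm tends to zero. If $y+z=[x_j]$, it follows that $y=[P_jx_j]$.
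\end{proof}

\begin{thm}\label{bands}
Every induced band projection $Q$ of $\hat E$ has the form $[P_j]$ with $P_j\in\mathcal P(E_j)$.
\end{thm}

\begin{proof}
Let $Q=[g_j]$ and $Q'=I-Q$. We call a nonzero vector $x\in E_j$ \textit{red} if $m(g_j|x|)\ge m(x)/2$ and \textit{blue} otherwise. The zero vector has no color. Multiplication by a nonzero scalar preserves the color. A vector is \textit{purely red} if it has no blue component, \textit{purely blue} if it has no red component, and \textit{pure} in either case.

Let $x=[x_j]$. Since $Q|x|=|Qx|$, we have:

\smallskip
(a) If $x_j$ is red or zero for almost all $j$, then $m(Qx)\ge m(x)/2$.
\smallskip

\noindent As $m(Qx)+m(Q'x)=m(x)$, the same holds with blue in place of red and $Q'$ in place of $Q$. Every statement below therefore has a symmetric counterpart, which we use without separate proof. Next we note:

\smallskip
(b) If $Qx=x\ne0$, then $x_j$ is red for almost all $j$.

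(c) If $x_j$ is purely red for almost all $j$, then $Qx=x$.
\smallskip

\noindent Here (b) follows from the blue form of (a). For (c), use \ref{separate} to represent $y=Q'x$ by components of the vectors $x_j$. Then (a) gives $m(y)/2\le m(Qy)=0$.

\medskip
\textit{Step} 1. \textit{For almost all $j$, every finite sum of disjoint purely red vectors of $E_j$ is purely red.}

It suffices to prove this for two summands, since the general case then follows by induction inside $E_j$. Suppose that it fails for two summands. Passing to components and normalizing, we find for almost all $j$ disjoint purely red vectors $x_j,y_j$ whose sum is blue and has norm one. By (c), $Q$ fixes $[x_j]$ and $[y_j]$, and hence their sum. This contradicts (b).

\medskip
\textit{Step} 2. \textit{For almost all $j$, every sum $x$ of twelve disjoint red vectors of $E_j$ has a red component $y$ with $m(y)\ge m(x)/3$.}

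Otherwise choose counterexamples $x_j$ of norm one and put $x=[x_j]$. Applying (a) to each of the twelve disjoint summands and adding, we get $m(Qx)\ge1/2$. By \ref{separate}, $Qx=[y_j]$ with components $y_j$ of $x_j$. For almost all $j$ we have $m(y_j)>1/3$, and $y_j$ is red by (b). This is a contradiction.

\medskip
\textit{Step} 3. \textit{Let $j$ be as in Step {\rm 2}, and suppose that $w\in E_j\setminus\{0\}$ has no nonzero purely blue component. Then $w$ has a red component $y$ with $m(y)\ge m(w)/48$.}

By assumption, every nonzero component of $w$ has a red component. Put $w_0=w$ and proceed inductively. If $w_i\ne0$, let $s_i$ be the supremum of $m(y)$ over the red components $y$ of $w_i$, and choose such a component $y_i$ with $m(y_i)\ge s_i/2$. If $w_i=0$, put $s_i=0$ and $y_i=0$. Let $w_{i+1}=w_i-y_i$. The sequence $(s_i)$ is nonincreasing.

If $s_{i+12}>0$, then $y_i,\dots,y_{i+11}$ are disjoint and red, and their sum is a component of $w_i$. Step 2 gives
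\[
s_i\ge\tfrac13\big(m(y_i)+\dots+m(y_{i+11})\big)\ge2s_{i+12}.
\]
Thus $s_{i+12}\le s_i/2$ for all $i$, and $\sum s_i\le24s_0$. The vector $w-\sum y_i$ is a component of every $w_i$. Since $s_i\to0$, it has no red component, and so it is zero. Therefore
\[
m(w)=\sum m(y_i)\le24s_0\le48\,m(y_0).
\]

\textit{Step} 4. \textit{For almost all $j$, every nonzero vector of $E_j$ has a nonzero pure component.}

Otherwise choose counterexamples $u_j$ of norm one and put $u=[u_j]$. One of the vectors $Qu$ and $Q'u$ is nonzero, and by symmetry we may assume that $w=Q'u\ne0$. Write $w=[w_j]$ with components $w_j$ of $u_j$. By Step 3, for almost all $j$ there is a red component $y_j$ of $w_j$ with $m(y_j)\ge m(w_j)/48$. Then $y=[y_j]\ne0$. But $|y|\le|w|$ implies $Qy=0$, contrary to (a).

\medskip
\textit{Step} 5. Let $j$ be such that Step 4 and both forms of Step 1 hold. Choose a maximal disjoint family of nonzero pure vectors in $E_j$. By Step 4 it is maximal among all disjoint families of nonzero vectors. Let $P_j$ be the sum of the projections $P_u$ over its red members $u$. Then $I-P_j$ is the sum over the blue members.

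The finite sums of disjoint scalar multiples of components of red members are dense in $P_jE_j$, and they are purely red by Step 1. Thus each vector in the range of $[P_j]$ is represented by purely red vectors, and it is fixed by $Q$ in view of (c). By symmetry, each vector in the kernel of $[P_j]$ is fixed by $Q'$. Hence $Q=[P_j]$.
\end{proof}

\begin{thm}\label{lift}
Let $T\colon\hat E\to\hat F$ be a surjective linear isometry such that $T$ and $T^{-1}$ are induced. Then $T=[T_j]$, where $T_j\colon E_j\to F_j$ is a surjective linear isometry for almost all $j$.
\end{thm}

\begin{proof}
Write $T=[g_j]$ and $T^{-1}=[h_j]$. For any sequence $P_j\in\mathcal P(E_j)$, the band projection $T[P_j]T^{-1}$ is induced by the maps $g_jP_jh_j$. By \ref{bands} it equals $[Q_j]$ for some $Q_j\in\mathcal P(F_j)$, and by (\ref{uniform}) the distance between $g_jP_jh_j$ and $Q_j$ on the unit ball tends to zero.

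The sequence $(P_j)$ was arbitrary. Hence, for almost all $j$, \textit{every} $P\in\mathcal P(E_j)$ has a partner $\Phi_jP\in\mathcal P(F_j)$ at distance less than $1/2$ from $g_jPh_j$ on the unit ball. The partner is unique by (\ref{gap}), and so
\begin{equation}\label{conj}
T[P_j]T^{-1}=[\Phi_jP_j]
\end{equation}
for every sequence $(P_j)$. Applying \ref{bands} to $T^{-1}[Q_j]T$, we see that every $[Q_j]$ occurs on the right side.

Conjugation by $T$ is injective and preserves products, and $[P_j]$ determines $P_j$ for almost all $j$. It follows that $\Phi_j$ is injective, surjective and multiplicative for almost all $j$, since a sequence of counterexamples to any of these properties would contradict (\ref{conj}) or the sentence after it. A multiplicative bijection of Boolean algebras is an isomorphism. Let $U_j$ be the isometry given by \ref{implement} for $\Phi_j$.

By (\ref{conj}), the isometry $S=[U_j]^{-1}T$ of $\hat E$ commutes with every $[P_j]$. If $y,z\in\hat E$ are disjoint and $P_j$ are as in \ref{separate}, then $Sy$ lies in the range of $[P_j]$ and $z$ in its kernel. Thus $Sy$ and $z$ are disjoint. Consequently, $S$ maps the range and the kernel of \textit{any} band projection of $\hat E$ into themselves, and hence commutes with it.

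By \ref{signs}, $(I+S)/2$ is a band projection. It is induced, so by \ref{bands} it equals $[R_j]$ with $R_j\in\mathcal P(E_j)$. The theorem holds with $T_j=U_j(2R_j-I)$.
\end{proof}

We recall the theorem of P. Mankiewicz \cite{Man}: an isometry of the closed unit ball of a real normed space onto the closed unit ball of another one extends to a surjective linear isometry.

\begin{cor}\label{qual}
For each $\delta>0$ there is $\eps_1=\eps_1(p,\delta)\in(0,1]$ such that every full $\eps_1$-nearisometry $f\colon B_E\to F$ satisfies $d(T,f)\le\delta$ for some surjective linear isometry $T\colon E\to F$.
\end{cor}

\begin{proof}
Suppose that for each $j$ there is a full $(1/j)$-nearisometry $f_j\colon B_{E_j}\to F_j$ for which this fails. The formula $[x_j]\mapsto[f_jx_j]$, where $x_j\in B_{E_j}$, defines an isometry of $B_{\hat E}$ onto $B_{\hat F}$. It extends to a surjective linear isometry $T\colon\hat E\to\hat F$.

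The maps $g_jx=\|x\|f_j(x/\|x\|)$, $g_j(0)=0$, induce $T$. For each unit vector $y\in F_j$ choose $h_jy\in B_{E_j}$ with $\|f_jh_jy-y\|\le1/j$, and extend $h_j$ by positive homogeneity. These maps induce $T^{-1}$. Let $T_j$ be given by \ref{lift}. Then $[f_jx_j]=[T_jx_j]$ for all choices of $x_j\in B_{E_j}$. Hence $\lim d(T_j,f_j)=0$, a contradiction.
\end{proof}

\section{Proof for $(2)\Rightarrow(3)$}

We first solve the linearized problem. For linear $g$, the following lemma says that real $L_p$ spaces have positive numerical index, which is a theorem of M. Mart\'\i n, J. Mer\'\i\ and M. Popov \cite{MMP}. The use of an intermediate integral with absolute values follows their approach.

\begin{lem}\label{korn}
There is $K=K(p)$ with the following property. If $g\colon B_E\to E$ is a map such that $g(0)=0$ and
\[
|\la(x-y)^*,gx-gy\ra|\le\omega
\]
for all distinct $x,y\in B_E$, then $\|gx\|\le K\omega$ for all $x\in B_E$.
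\end{lem}

\begin{proof}
Put $\omega_1=2^{p-1}\omega$. Then
\begin{equation}\label{bar}
|\la J(x-y),gx-gy\ra|\le\omega_1\qquad(x,y\in B_E).
\end{equation}
We show that there is $K_1=K_1(p)$ such that
\begin{equation}\label{absolute}
\int|J(x-y)|\,|gx-gy|\le K_1\omega_1\quad\text{if }m(x)\le1,\ m(y)\le1/2.
\end{equation}

Put $z=x-y$ and $w=gx-gy$. Let $\chi_1,\chi_2$ be the characteristic functions of the sets $\{zw\ge0\}$ and $\{zw<0\}$, numbered so that $m(\chi_2x)\le1/2$. Put $a=\chi_1z/2$, $b=\chi_2z/2$ and
\[
y_{ik}=y+ia+kb,\qquad i=0,1,\quad k=0,1,2.
\]
These six points lie in $B_E$. Indeed, $y_{00}=y$, and the convexity of $t\mapsto|t|^p$ gives
\begin{align*}
m(y_{02})&=m(\chi_1y)+m(\chi_2x)\le1,\\
m(y_{10})&\le m(\chi_1x)/2+m(y)\le1,\\
m(y_{12})&\le m(\chi_1y)/2+m(x)/2+m(\chi_2x)/2\le1,
\end{align*}
while $y_{01}$ and $y_{11}$ are midpoints of these corners.

Write $g_{ik}=g(y_{ik})$ and $v=g_{12}-g_{00}$. Since $a$ and $b$ are disjoint, $J(a+b)=Ja+Jb$, and we have the identity
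\begin{align*}
\la Ja+2Jb,v\ra={}&\la J(a+b),g_{11}-g_{00}\ra+\la J(a+b),g_{12}-g_{01}\ra\\
&-\la Ja,g_{11}-g_{01}\ra+\la Jb,g_{12}-g_{11}\ra+\la Jb,g_{01}-g_{00}\ra.
\end{align*}
Each of the five terms is bounded by (\ref{bar}). We also apply (\ref{bar}) to the pair $y_{12},y_{00}$, whose difference is $a+2b$. With $\theta=2^{p-2}\ne1$ we obtain
\[
|\la Ja+2Jb,v\ra|\le5\omega_1,\qquad|\la Ja+2\theta Jb,v\ra|\le\omega_1.
\]
Eliminating $Jb$ yields $|\la Ja,v\ra|\le(5\theta+1)\omega_1/|\theta-1|$. As $x-y_{12}=a$, one more use of (\ref{bar}) gives
\[
|\la Ja,w\ra|\le K_0\omega_1,\qquad K_0=1+(5\theta+1)/|\theta-1|.
\]
Moreover, $2^{p-1}|\la Ja+Jb,w\ra|=|\la Jz,w\ra|\le\omega_1$. By the choice of $\chi_1$ and $\chi_2$,
\[
\int|Jz|\,|w|=2^{p-1}\big(|\la Ja,w\ra|+|\la Jb,w\ra|\big)\le(2^pK_0+1)\omega_1,
\]
and (\ref{absolute}) is proved.

Now let $x\in B_E$ with $gx\ne0$. Choose $y$ such that $|y|=|gx|/(2\|gx\|)$ and $xy\le0$ pointwise. Then $m(y)\le1/2$ and $|Jy|\le|J(x-y)|$. Applying (\ref{absolute}) to the pairs $x,y$ and $0,y$, we get
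\[
2^{1-p}\|gx\|=\int|Jy|\,|gx|\le\int|J(x-y)|\,|gx-gy|+\int|Jy|\,|gy|\le2K_1\omega_1.\qedhere
\]
\end{proof}

\begin{num}\textit{Definition.}
A surjective linear isometry $T\colon E\to F$ \textit{$\delta$-fits} a map $f$ on the ball $\bar B(z,r)$ if $\|fx-fz-T(x-z)\|\le\delta r$ for all $x$ in this ball.
\end{num}

\begin{lem}\label{fit}
Let $\delta<1/10$. Suppose that $T$ $\delta$-fits $f$ on a ball $D$ of radius $r$, and that $T'$ $\delta$-fits $f$ on a ball $D'\subset D$ of radius $r'\ge r/2$. Then $T=T'$.
\end{lem}

\begin{proof}
Let $z'$ be the center of $D'$ and $\|u\|=1$. The vector $f(z'+r'u)-fz'$ is within $2\delta r$ of $r'Tu$ and within $\delta r'$ of $r'T'u$. Hence $\|T-T'\|\le5\delta<1/2$, and \ref{discrete} applies.
\end{proof}

\begin{thm}
In {\rm\ref{main}}, $(2)$ implies $(3)$.
\end{thm}

\begin{proof}
Let $K$ be the constant of \ref{korn}. Put $\delta=\min\{1/20,1/(12K)\}$ and $\eps_0=\eps_1(p,\delta)/6$, with $\eps_1$ from \ref{qual}. Let $f\colon B_E\to F$ be a full $\eps$-nearisometry with $\eps\le\eps_0$. The case $\eps=0$ is Mankiewicz's theorem, so let $\eps>0$, and put $s_0=\eps/\eps_0\le1$.

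\medskip
\textit{Step} 1. \textit{One isometry fits $f$ at all scales above $s_0$.}
For $x\in B_E$ and $s_0\le s\le1$ put $z=(1-s)x$ and $D(x,s)=\bar B(z,s)$. These balls contain $x$, they increase with $s$, and $D(x,1)=B_E$.

Let $y\in\bar B(fz,s)$. Then $\|y\|\le1+\eps$, so there is $a\in B_E$ with $\|fa-y\|\le2\eps$. Now $\|a-z\|\le s+3\eps$. Hence some $a'\in D(x,s)$ has $\|a'-a\|\le3\eps$, and $\|fa'-y\|\le6\eps$. This shows that $u\mapsto(f(z+su)-fz)/s$ is a full $(6\eps/s)$-nearisometry of $B_E$. Since $6\eps/s\le\eps_1$, Corollary \ref{qual} gives an isometry that $\delta$-fits $f$ on $D(x,s)$.

By \ref{fit} this isometry is unique and independent of $s$. Taking $s=1$, we see that it is also independent of $x$. Call it $T$. Replacing $f$ by $T^{-1}f$, we may assume that $F=E$ and $T=I$. Put
\[
g=f-I,\qquad\eta=\sup_{x\in B_E}\|gx\|\le\delta.
\]
If $x,x'\in B_E$ and $\|x-x'\|\le s$, where $s_0\le s\le1$, then the center of $D(x',s)$ lies in $D(x,s)$. Passing from $x$ to $x'$ through the two centers, we obtain
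\begin{equation}\label{small}
\|gx-gx'\|\le3\delta s.
\end{equation}

\textit{Step} 2. \textit{The map $g$ satisfies the hypothesis of {\rm\ref{korn}}.}
Put $s=\max\{s_0,\eta+2\eps\}$. Since $\eps_0\le1/6$, we have $s\le1$ and $s\le\eta+s_0$. Let $x,y\in B_E$ be distinct, and put $\xi=(x-y)^*$. Then
\[
\la\xi,gx-gy\ra\le\|fx-fy\|-\|x-y\|\le\eps.
\]
For a lower bound, choose $x',y'\in B_E$ with $\|fx'-x\|\le\eps$ and $\|fy'-y\|\le\eps$. Then $\|x'-y'\|\le\|x-y\|+3\eps$, and hence
\[
\la\xi,gx'-gy'\ra\ge\la\xi,fx'-fy'\ra-\|x'-y'\|\ge-5\eps.
\]
Furthermore, $\|x-x'\|\le\|fx-fx'\|+\eps\le\eta+2\eps\le s$, and likewise $\|y-y'\|\le s$. By (\ref{small}) we conclude that
\[
|\la\xi,gx-gy\ra|\le5\eps+6\delta s.
\]

Lemma \ref{korn} now gives
\[
\eta\le5K\eps+6K\delta s\le5K\eps+(\eta+s_0)/2.
\]
As $\eta$ is finite, $\eta\le(10K+1/\eps_0)\eps$.
\end{proof}

\section{Other sets}

In this section $1<p<\infty$ and $p\ne2$. We first show that the ball may be replaced by any set of comparable shape, with no regularity assumption.

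\begin{thm}\label{bounded}
If $\bar B(a,r)\subset A\subset\bar B(a,tr)$ in $l_p^n$, then $A$ has the $c'$-{\rm IAP} with $c'$ depending only on $p$ and $t$.
\end{thm}

\begin{proof}
We may assume that $a=0$ and $r=1$. Let $f\colon A\to l_p^n$ be an $\eps$-nearisometry. If $\eps\ge1$, then $f$ is within $2t+\eps\le(2t+1)\eps$ of a translation. Let $\eps<1$. By \ref{main}(1), after composing $f$ with an isometry we have $\|fb-b\|\le c\eps$ for $\|b\|\le1$. Below, $R$, $C$ and $\gamma$ are positive numbers depending only on $p$ and $t$.

Let $x\in A$ and $w=fx-x\ne0$. For $\|b\|\le1$, the numbers $\|x+w-b\|$ and $\|x-b\|$ differ by at most $(c+1)\eps$. Hence $\|x\|,\|x+w\|\le R$ and $|m(x+w-b)-m(x-b)|\le C\eps$.

Put $e=w/\|w\|$ and $\varphi(\tau)=m(x+\tau e)$. The choices $b=\pm e$ give
\[
\int_0^{\|w\|}\big(\varphi'(\tau+1)-\varphi'(\tau-1)\big)\,d\tau\le2C\eps.
\]
By convexity, the integrand is at least $\varphi(\tau+1)+\varphi(\tau-1)-2\varphi(\tau)$. This is at least $\gamma$, because $m$ is uniformly convex on bounded subsets of $L_p$. Thus $\|w\|\le2C\eps/\gamma$.
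\end{proof}

The same argument extends the estimate of \ref{main}(3) from $B_E$ to any bounded set containing $B_E$, in any $L_p$ space. Theorem \ref{bounded} fails for $p=1$: in $l_1^2$, the points $(2,2)$ and $(3,1)$ have the same distance from each point of the unit ball.

\begin{num}\textit{Unbounded sets.}
Let $A\subset l_p^n$ be unbounded. Let $X$ be the set of all limits of sequences $(x_k^*)$ with $x_k\in A$ and $\|x_k\|\to\infty$, and put
\[
\mu(A)=\min_{\|e\|=1}\,\max_{\xi\in X}|\la\xi,e\ra|.
\]
For the euclidean norm this is the invariant of \cite{V2}. The functional $x^*$ is the derivative of the norm at $x$. It is continuous and homogeneous of degree zero, so
\begin{equation}\label{far}
(x+y)^*-x^*\to0\quad\text{as }\|x\|\to\infty,\text{ uniformly for bounded }y.
\end{equation}
In particular, translations of $A$ do not change $X$.

The following complement to \ref{bounded} is an $l_p$ counterpart of the main theorem of \cite{V2}. Limits of norming functionals are a standard tool for maps of whole spaces; compare \cite{CDZ}.
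\end{num}

\begin{thm}
Suppose that $A\subset l_p^n$ contains arbitrarily large balls. If $\mu(A)>0$, then $A$ has the $(2/\mu(A))$-{\rm IAP}. Conversely, if $A$ has the $c'$-{\rm IAP}, then $\mu(A)\ge1/(2c')$.
\end{thm}

\begin{proof}
Let $f\colon A\to l_p^n$ be an $\eps$-nearisometry. We may assume that $0\in A$ and $f(0)=0$. Choose balls $\bar B(a_k,k)\subset A$. By \ref{main}(1) there are linear isometries $T_k$ with $\|f(a_k+z)-fa_k-T_kz\|\le2c\eps$ for $\|z\|\le k$. Let $T$ be a limit of a subsequence of $(T_k)$.

Let $\xi=\lim x_k^*\in X$. We may assume that $(fx_k)^*$ converges to some $\xi'$. For $x\in A$, (\ref{far}) gives
\[
\|x_k\|-\|x_k-x\|\to\la\xi,x\ra,\qquad\|fx_k\|-\|fx_k-fx\|\to\la\xi',fx\ra.
\]
Thus $|\la\xi',fx\ra-\la\xi,x\ra|\le2\eps$. Using this at $a_k+z$ and $a_k$, we get $|\la\xi',T_kz\ra-\la\xi,z\ra|\le(2c+4)\eps$ for $\|z\|\le k$. Hence $\xi=\xi'\circ T$. It follows that $|\la\xi,T^{-1}fx-x\ra|\le2\eps$ for all $\xi\in X$, and so $\mu(A)\,d(T,f)\le2\eps$.

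For the converse, let $q>\mu(A)$. Choose a unit vector $e$ with $\max_X|\la\xi,e\ra|<q$ and an integer $N\ge1/q$. Take $R_1$ larger than the norm of some point of $A$. By (\ref{far}) we can choose $R_1<\dots<R_N$ so that $x-y+se\ne0$ and $|\la(x-y+se)^*,e\ra|\le q$ whenever $x\in A$, $\|x\|\ge R_{k+1}$, $\|y\|\le R_k$ and $0\le s\le1$. Define
\[
\psi(x)=\#\{k:R_k\le\|x\|\}/N,\qquad fx=x+\psi(x)e.
\]
If $|\psi(x)-\psi(y)|\le1/N$, then $f$ changes the distance between $x$ and $y$ by at most $q$. If $\psi(x)-\psi(y)\ge2/N$, then $\|y\|<R_k<R_{k+1}\le\|x\|$ for some $k$, and the mean value theorem gives the same bound. So $f$ is a $q$-nearisometry.

Let $T$ be an affine isometry with $d(T,f)\le c'q$. Then $T-I$ is bounded on $A$, which contains arbitrarily large balls, and hence $T$ is a translation. As $\psi$ takes the values 0 and 1 on $A$, we get $c'q\ge1/2$.
\end{proof}

\section{A remark on John's theorem}

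John \cite{Jo} proved that a locally $(1+\eps)$-bilipschitz map of a euclidean ball is close to an isometry, and that its derivative is close to a constant in the mean. The spiral of \ref{spiral} shows that the derivative need not be uniformly close to a constant. For $p\ne2$ a uniform estimate does hold, in every domain and every dimension.

\begin{thm}
Let $1\le p<\infty$, $p\ne2$, let $c$ and $\eps_0$ be as in {\rm\ref{main}(3)}, and let $2\eps\le\min\{\eps_0,1/(20c)\}$. Suppose that $G$ is a connected open subset of $E$ and that $f\colon G\to F$ is open and locally $(1+\eps)$-bilipschitz. Then there is a surjective linear isometry $T\colon E\to F$ such that $f-T$ is locally $2c\eps$-Lipschitz in $G$.
\end{thm}

\begin{proof}
Let $a\in G$, and let $V$ be an open neighborhood of $a$ in which $f$ is $(1+\eps)$-bilipschitz. Choose $\varrho>0$ such that $\bar B(x,\varrho)\subset V$ and $\bar B(fx,\varrho)\subset fV$ whenever $\|x-a\|\le\varrho$. For such $x$ and for $0<r\le\varrho$, the map $u\mapsto(f(x+ru)-fx)/r$ is a $2\eps$-nearisometry of $B_E$ whose image contains $\bar B(0,1/(1+\eps))$. Hence it is full, and some isometry $2c\eps$-fits $f$ on $\bar B(x,r)$.

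By \ref{fit}, this isometry $T_x$ does not depend on $r$, and $T_x=T_a$ for $\|x-a\|\le\varrho/2$. As $G$ is connected, $T_x=T$ is constant. For $x,y\in\bar B(a,\varrho/2)$, the choice $r=\|x-y\|$ gives $\|fy-fx-T(y-x)\|\le2c\eps\|x-y\|$.
\end{proof}

\begin{num}\textit{Open problem.}
Is the best constant in \ref{main}(1) of the order $\max\{1,1/|p-2|\}$ for all $p\ne2$? The lower bound is contained in \ref{sharp}.
\end{num}

\small
\begin{thebibliography}{MMP}

\bibitem[ATV]{ATV} P. Alestalo, D.A. Trotsenko and J. V\"ais\"al\"a, \textit{Isometric approximation}, Israel J. Math. \textbf{125} (2001), 61--82.

\bibitem[Al]{Al} D.E. Alspach, \textit{Small into isomorphisms on $L_p$ spaces}, Illinois J. Math. \textbf{27} (1983), 300--314.

\bibitem[CDZ]{CDZ} L. Cheng, Y. Dong and W. Zhang, \textit{On stability of nonlinear non-surjective $\eps$-isometries of Banach spaces}, J. Funct. Anal. \textbf{264} (2013), 713--734.

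\bibitem[Fa]{Fa} I. Farah, \textit{Approximate homomorphisms}, Combinatorica \textbf{18} (1998), 335--348.

\bibitem[Ge]{Ge} J. Gevirtz, \textit{Stability of isometries on Banach spaces}, Proc. Amer. Math. Soc. \textbf{89} (1983), 633--636.

\bibitem[He]{He} S. Heinrich, \textit{Ultraproducts in Banach space theory}, J. Reine Angew. Math. \textbf{313} (1980), 72--104.

\bibitem[HU]{HU} D.H. Hyers and S.M. Ulam, \textit{On approximate isometries}, Bull. Amer. Math. Soc. \textbf{51} (1945), 288--292.

\bibitem[Jo]{Jo} F. John, \textit{Rotation and strain}, Comm. Pure Appl. Math. \textbf{14} (1961), 391--413.

\bibitem[Ka]{Ka} N.J. Kalton, \textit{A remark on quasi-isometries}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1225--1231.

\bibitem[La]{La} J. Lamperti, \textit{On the isometries of certain function-spaces}, Pacific J. Math. \textbf{8} (1958), 459--466.

\bibitem[L\"o1]{L1} G.-M. L\"ovblom, \textit{Isometries and almost isometries between spaces of continuous functions}, Israel J. Math. \textbf{56} (1986), 143--159.

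\bibitem[L\"o2]{L2} G.-M. L\"ovblom, \textit{Almost isometries on the unit ball of $l_1$}, Israel J. Math. \textbf{63} (1988), 129--138.

\bibitem[Man]{Man} P. Mankiewicz, \textit{On extension of isometries in normed linear spaces}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{20} (1972), 367--371.

\bibitem[MMP]{MMP} M. Mart\'\i n, J. Mer\'\i\ and M. Popov, \textit{On the numerical index of real $L_p(\mu)$-spaces}, Israel J. Math. \textbf{184} (2011), 183--192.

\bibitem[Mat]{Mat} E. Matou\v skov\'a, \textit{Almost isometries of balls}, J. Funct. Anal. \textbf{190} (2002), 507--525.

\bibitem[MN]{MN} P. Meyer-Nieberg, \textit{Banach lattices}, Springer, 1991.

\bibitem[O\v S]{OS} M. Omladi\v c and P. \v Semrl, \textit{On non linear perturbations of isometries}, Math. Ann. \textbf{303} (1995), 617--628.

\bibitem[V\"a1]{V1} J. V\"ais\"al\"a, \textit{Isometric approximation property in euclidean spaces}, Israel J. Math. \textbf{128} (2002), 1--27.

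\bibitem[V\"a2]{V2} J. V\"ais\"al\"a, \textit{Isometric approximation property of unbounded sets}, arXiv:math/0201023.

\bibitem[Ve]{Ve} I.A. Vestfrid, \textit{$\eps$-isometries in $l_1^n$}, preprint.

\end{thebibliography}
\end{document}
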